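\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
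\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Ax--Katz congruences on singular Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_w\subset G/P$ be a Schubert variety over a finite field $\bF_q$ of characteristic $p$. Fix degrees $d_1,\dots,d_c$, not all equal to one. We determine the largest power of $p$ that divides the number of points of $X_w$ lying outside the common zeros of $c$ forms of these degrees, for every choice of the forms. When points are weighted by Kazhdan--Lusztig polynomials, the answer is the formula of Ax and Katz, with the number of variables replaced by an integer read off from the root system. For any other weight that is constant on Schubert cells, the answer is the minimum of the answers for the terms of its expansion in the Kazhdan--Lusztig basis. This applies to the unweighted count, and measures exactly what is lost at the singularities. There is no restriction on the type of $G$, on $p$, or on the zero locus.
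\end{abstract}
\maketitle

\setcounter{tocdepth}{1}

\section{Introduction}

Let $X_w\subset G/P$ be a Schubert variety over $\bF_q$, embedded in projective space by an ample line bundle on $G/P$. (For instance, $X_w$ may be the variety of $a$--planes that meet a fixed subspace in at least a given dimension.) This paper finds the optimal Ax--Katz congruence for the number of solutions, on $X_w$, of a system of homogeneous equations of given degrees that are not all linear. The main result (Theorem \ref{T:exact}) expresses it in terms of the root system and the Kazhdan--Lusztig polynomials.

\subsection*{Context and related results}

Let $f_1,\dots,f_c$ be forms on $\bP^N$ over $\bF_q$, let $D$ be the sum of their degrees, and let $d$ be the largest degree. Ax \cite{Ax} and Katz \cite{KatzAx}, strengthening the Chevalley--Warning theorem, proved that when $D\le N$ the number of points at which some $f_j$ is nonzero is divisible by
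\begin{equation}\label{E:AK}
  q^{\lceil (N+1-D)/d\rceil}\,,
\end{equation}
and that the exponent cannot be improved. Nothing is assumed about the dimension or the singularities of the zero locus. Esnault and Katz \cite{EK} showed that \eqref{E:AK} divides each Frobenius eigenvalue on the compactly supported cohomology of the complement. Esnault and Wan \cite{EW}, and Wan and Zhang \cite{WZ}, have since improved the bounds in high cohomological degree. The analogue in Hodge theory is due to Deligne and Dimca \cite{DD}, and to Esnault, Nori and Srinivas \cite{ENS}. Adolphson and Sperber \cite{AS} gave a version in terms of Newton polyhedra.

Much less is known once the ambient space is not an affine space, a torus or a projective space. Modulo $q$ there is Esnault's theorem on Fano varieties \cite{Es}, which Fakhruddin and Rajan \cite{FR} extended to arbitrary intersections of low degree in a smooth ambient variety. They asked whether the Ax--Katz theorem has an analogue for such intersections. Fakhruddin \cite{Fa} obtained an asymptotic version, for hypersurfaces in homogeneous varieties of Picard number one and large rank, by covering them with linear spaces.

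These results assume that the ambient variety is smooth. To my knowledge no congruence modulo higher powers of $q$ was known on a general Schubert variety. One cannot simply add the equations of $X_w$ to the system, since there are usually far too many for \eqref{E:AK} to say anything. Moreover, the obvious generalization is false. The affine cone over a Segre variety $\bP^{a-1}\times\bP^{b-1}$ is the complement of a hyperplane section in a Schubert variety, and for all $a,b\ge2$ its number of points is congruent to $-q$ modulo $q^2$.

We will see that the Kazhdan--Lusztig polynomials account for this failure exactly. With intersection cohomology in place of cohomology, the bound \eqref{E:AK} holds on every Schubert variety, $N+1$ being replaced by an explicit integer $r(w)$ (Theorem \ref{T:div}). Every congruence of this kind satisfied by a weight that is constant on Schubert cells is a consequence of those (Theorem \ref{T:exact}).

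\subsection*{Contents}

Section \ref{S:review} fixes notation, recalls the intersection complexes of Schubert varieties, and introduces $r(w)$. The two theorems are stated in Section \ref{S:results}. Corollaries \ref{C:unweighted} and \ref{C:sing} treat the unweighted count, and Corollary \ref{C:det} gives a closed formula for determinantal Schubert varieties. The theorems are proved in Sections \ref{S:div} and \ref{S:exact}.

\tableofcontents

\subsection{Sources of the method}

The proof of Theorem \ref{T:div} begins with an estimate in Hodge theory. It combines three known facts: the Koszul property of Schubert varieties, due to Inamdar and Mehta \cite{IM} and to Bezrukavnikov \cite{Be}; the comparison of the derived Hodge filtration with Deligne's, as in Bhatt \cite{Bh}; and the surjection from the intersection cohomology of a Schubert variety onto its stalks, cf.\ \cite{Gi,BM}. The estimate is carried to general equations over $\bF_q$ by Mazur's principle that the Newton polygon lies above the Hodge polygon \cite{Ma}. To reach arbitrary equations we use an induction on hyperplane sections, as in \cite{EK}, and a specialization argument close in spirit to that of \cite{WZ}. The averaging in the proof of Theorem \ref{T:exact} is akin to Ward's polarization of the weight function of a linear code \cite{Wa}.

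\section{Review}\label{S:review}

\subsection{Notation and background}\label{S:not}

Let $G$ be a split, simply connected semisimple group over $\bZ$. Fix a split maximal torus, opposite Borel subgroups $B$ and $B^-$ containing it, and a parabolic subgroup $P\supset B$. Set $X=G/P$. We use the same letters for base changes of these objects. Let $W$ be the Weyl group, with identity $1$, length $|w|$ and Bruhat order $\le$, and let $W^P$ be the set of minimal representatives of $W/W_P$. Each $w\in W^P$ gives a cell $C_w=BwP/P\simeq\bA^{|w|}$ with closure $X_w$. A \emph{Schubert union} is a nonempty union of Schubert varieties, with its reduced structure.

Write $L(\eta)$ for the line bundle on $G/B$ attached to a weight $\eta$, with the convention that dominant weights give globally generated bundles. Let $\rho$ be the half sum of the positive roots. Fix an ample line bundle $L$ on $X$, with pullback $L(\lambda)$, and set
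\[
  R=\bigoplus_{t\ge0}R_t\,,\qquad R_t=H^0(X,L^t)\,.
\]
The elements of $R_t$ are the \emph{forms of degree $t$}. The formation of $R$ commutes with base change. The following facts hold over every field \cite[Chapters 2 and 3]{BK}.
\begin{itemize}
\item[$\circ$] The algebra $R$ is generated by $R_1$.
\item[$\circ$] Scheme-theoretic intersections of Schubert unions are reduced. If $Z$ is a Schubert union and $t\ge1$, then $R_t\to H^0(Z,L^t)$ is onto.
\item[$\circ$] Schubert varieties are normal and Cohen--Macaulay, and $H^i(X_w,L^{-t})=0$ for $t\ge1$ and $i<|w|$.
\item[$\circ$] Let $\widetilde X_w\subset G/B$ be the Schubert variety of $w\in W^P$. The derived direct image of $\cO_{\widetilde X_w}$ under the projection to $X$ is $\cO_{X_w}$.
\end{itemize}

\subsection*{Notation}
Throughout, $q$ is a power of a prime $p$, and $\ord$ is the $p$--adic valuation with $\ord(q)=1$ and $\ord(0)=\infty$. \'Etale cohomology is always taken over an algebraic closure, and Frobenius is the geometric one. For $\kappa\in\bZ$, a cohomology group of a variety over $\bF_q$ is \emph{$\kappa$--divisible} if $\alpha/q^\kappa$ is an algebraic integer for every Frobenius eigenvalue $\alpha$. This property may be checked after a finite extension of $\bF_q$.

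\subsection{Intersection complexes}\label{S:IC}

Let the ground field be finite or $p$--adic, and let $\ell$ be a prime that is invertible in it. Let $\IC_w$ be the $\ell$--adic intersection complex of $X_w$, regarded as a complex on $X$ and normalized to be $\bQ_\ell$ in degree zero on $C_w$. It is $B$--equivariant, and its cohomology sheaves vanish in odd degrees. Over $\bF_q$ its trace function is
\[
  \chi_w:X(\bF_q)\to\bZ\,,\qquad \chi_w(x)=P_{v,w}(q)\quad\hbox{for } x\in C_v\,,
\]
and the eigenvalues on its stalks are nonnegative powers of $q$ \cite{KL80}. Here $P_{v,w}$ is the Kazhdan--Lusztig polynomial of the longest elements of $vW_P$ and $wW_P$. It is zero unless $v\le w$, in which case its constant term is $1$; and $P_{w,w}=1$. So the $\chi_w$ form a $\bZ$--basis of the integer valued functions on $X(\bF_q)$ that are constant on cells.

For each $w$ fix a Bott--Samelson resolution $\tau_w:S_w\to X_w$. It is $B$--equivariant, and $S_w$ is an iterated $\bP^1$--bundle over $\bZ$. Over the algebraic closure the decomposition theorem gives
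\begin{equation}\label{E:dec}
  R\tau_{w*}\bQ_\ell\ \simeq\ \IC_w\ \oplus\ \bigoplus_{v<w}\bigoplus_i\ \IC_v[-2i]^{\oplus n(v,w,i)}\,.
\end{equation}
The multiplicities are determined by the Hecke algebra, so they depend neither on the field nor on $\ell$; see \cite{BBD,Sp}. The perverse filtration of the left side is defined over the ground field. In its graded pieces, the multiplicity space of $\IC_v[-2i]$ is a Galois subquotient of $H^{2i}(S_w,\bQ_\ell)$, because $H^0(X,\IC_v)=\bQ_\ell$. It is therefore a sum of copies of $\bQ_\ell(-i)$.

Given a morphism $Y\to X$, we write $\IC_w$ also for the pullback to $Y$. By \eqref{E:dec} and proper base change, the following holds in the Grothendieck group of Galois representations, for each $j$:
\begin{equation}\label{E:class}
\begin{split}
  [H^j(Y\times_XS_w,\bQ_\ell)]\ =\ {}&[H^j(Y,\IC_w)]\\
  &+\sum_{v<w}\sum_i n(v,w,i)\,[H^{j-2i}(Y,\IC_v)(-i)]\,.
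\end{split}
\end{equation}

\begin{lemma}\label{L:filt}
Over a $p$--adic field, the sheaf $\cH^{2i}(\IC_w)$ has a finite filtration whose quotients are constant sheaves $\bQ_\ell(-i)$ on Schubert unions $Z\subset X_w$, extended by zero.
\end{lemma}

\begin{proof}
We first recall why $H^*(X,\IC_w)$ maps onto every stalk of $\IC_w$. We may work over $\bC$ and, by equivariance, at a torus fixed point $x$. There is an open neighborhood $O\subset X$ of $x$ that a cocharacter of the torus contracts to $x$. As $\tau_w$ is proper and equivariant, $H^j(\tau_w^{-1}O)\simeq H^j(\tau_w^{-1}x)$. The first variety is smooth and the second is projective, so this Hodge structure is pure of weight $j$. Hence $H^j(S_w)$ maps onto it \cite[3.2.17]{Hodge}. The surjectivity passes to the summand $\IC_w$ of \eqref{E:dec}.

The Galois module $H^{2i}(X,\IC_w)$ is a subquotient of $H^{2i}(S_w,\bQ_\ell)$. So $\cH^{2i}(\IC_w)$ is a quotient of a sum of copies of the constant sheaf $\bQ_\ell(-i)$ on $X_w$. Filter it by the images of the partial sums. Each successive quotient is a quotient of $\bQ_\ell(-i)$ and is lisse on every cell. It is thus the restriction of $\bQ_\ell(-i)$ to its support, which is a closed union of cells.
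\end{proof}

\subsection{The index of a Schubert variety}\label{S:index}

\begin{definition*}
The \emph{index} of $X_w$ with respect to $L$ is
\begin{equation}\label{E:r}
  r(w)\ :=\ \max_\beta\ \left\lceil\frac{1+\langle\rho,\beta^\vee\rangle}{\langle\lambda,\beta^\vee\rangle}\right\rceil\,,
\end{equation}
where $\beta$ runs over the positive roots with $|ws_\beta|=|w|-1$. Set $r(1):=1$.
\end{definition*}

The denominators are positive, since $w\in W^P$ sends no positive root of the Levi factor to a negative root.

\begin{example*}
Let $X$ be a Grassmannian in its Pl\"ucker embedding. The positive roots made negative by $w$ correspond to the boxes $(i,j)$ of a Young diagram of size $|w|$, and the root in box $(i,j)$ has height $i+j-1$. All denominators in \eqref{E:r} are $1$, and the removable boxes are among those that occur. So for $w\ne1$ the index is the largest value of $i+j$ on the diagram. For $\bP^N$ it is $N+1$.
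\end{example*}

\begin{lemma}\label{L:index}
Let $t\ge1$.
\begin{enumerate}
\item[(a)] If $t<r(w)$, then $H^i(X_w,L^{-t})=0$ for all $i$.
\item[(b)] If $t\ge r(w)$, then there is a form $g\in R_t$ over $\bF_q$ that vanishes on $X_v$ for all $v\not\ge w$, and satisfies
\[
  \#\{x\in X_w(\bF_q)\ |\ g(x)\ne0\}\ \equiv\ (-1)^{|w|}\pmod q\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary $\partial\widetilde X_w$ of the open cell is the union of the divisors $\widetilde X_{ws_\beta}$, with $\beta$ as in \eqref{E:r}. Up to a scalar, $L(t\lambda-\rho)$ has a unique nonzero rational section $\theta$ on $\widetilde X_w$ that is fixed by the unipotent radical of $B$. By Chevalley's formula its divisor is
\[
  \sum_\beta\ \langle t\lambda-\rho,\beta^\vee\rangle\,\widetilde X_{ws_\beta}\,.
\]
All the coefficients are at least $1$ if and only if $t\ge r(w)$.

(a) Only $i=|w|$ is in question. The dualizing sheaf of $\widetilde X_w$ is $L(-\rho)(-\partial\widetilde X_w)$ by \cite[Theorem 4.2]{Ra}. So $H^{|w|}(X_w,L^{-t})$ is dual to the space of sections of $L(t\lambda-\rho)$ on $\widetilde X_w$ that vanish on the boundary. If this space is nonzero, it has a nonzero vector fixed by the unipotent radical. It then contains $\theta$, and $t\ge r(w)$.

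(b) Let $\sigma$ be a section of $L(\rho)$ that is nonzero exactly on $B^-B/B$. Then $\theta\sigma$ lies in $H^0(\widetilde X_w,L(t\lambda))=H^0(X_w,L^t)$ and vanishes on $X_w\setminus C_w$. Its nonvanishing locus is isomorphic to $BwB/B\cap B^-B/B$. The number of points of that variety is the value at $q$ of the $R$--polynomial of the pair $(1,w)$, whose constant term is $(-1)^{|w|}$; see \cite[Section 2 and Appendix]{KL79}. The union $Z$ of the $X_v$ with $v\not\ge w$ meets $X_w$ in the reduced scheme $X_w\setminus C_w$. So $\theta\sigma$ extends by zero to $X_w\cup Z$, and from there to $X$.
\end{proof}

\section{The Ax--Katz exponent}\label{S:results}

Fix positive integers $d_1,\dots,d_c$, with $c\ge1$, for the rest of the paper. Set
\begin{gather*}
  D:=d_1+\dots+d_c\,,\qquad d:=\max\{2,d_1,\dots,d_c\}\,,\\
  \kappa(w):=\max\left\{0\,,\ \left\lceil\frac{r(w)-D}{d}\right\rceil\right\}.
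\end{gather*}
A \emph{system} is a tuple $f=(f_1,\dots,f_c)$ of forms $f_j\in R_{d_j}$ over $\bF_q$; zero forms are allowed. Let $Z_f\subset X$ be its common zero locus and $U_f:=X\setminus Z_f$.

\begin{definition*}
Given $\varphi:X(\bF_q)\to\bZ$, set $N(\varphi,f):=\sum_{x\in U_f(\bF_q)}\varphi(x)$. The \emph{Ax--Katz exponent} of $\varphi$ is
\[
  \mu(\varphi)\ :=\ \min_f\ \ord N(\varphi,f)\,,
\]
the minimum being over all systems. For a subvariety $Y\subset X$ with indicator function $\one_Y$, set $\mu(Y):=\mu(\one_Y)$.
\end{definition*}

\noindent Thus $q^{\mu(Y)}$ is the largest power of $p$ modulo which $\#(Y\cap Z_f)(\bF_q)\equiv\#Y(\bF_q)$ for all $f$.

\begin{theorem}\label{T:div}
For every $w\in W^P$, every system $f$ and every $j$, the group $H^j_c(U_f,\IC_w)$ is $\kappa(w)$--divisible. In particular, by the trace formula,
\[
  N(\chi_w,f)\ \equiv\ 0\pmod{q^{\kappa(w)}}\,.
\]
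\end{theorem}

\begin{theorem}\label{T:exact}
Assume that some $d_j\ge2$. Let $\varphi=\sum_v\gamma_v\chi_v$, with $\gamma_v\in\bZ$. Then
\[
  \mu(\varphi)\ =\ \min_{v\in W^P}\ \{\ord\gamma_v+\kappa(v)\}\,.
\]
\end{theorem}

\noindent The proofs are given in Sections \ref{S:div} and \ref{S:exact}, respectively.

\begin{remark*}
Theorem \ref{T:div} includes the case that all $d_j=1$, but then its exponent need not be optimal, as $X_w=\bP^N$ shows.
\end{remark*}

\begin{example*}
Take $X=\bP^N$ and $L=\cO(1)$. The $\chi_w$ are the indicator functions of a flag of linear subspaces. Theorem \ref{T:exact} returns the exponent \eqref{E:AK} for $\one_{\bP^N}$. For $\one_{\bA^N}=\one_{\bP^N}-\one_{\bP^{N-1}}$ it returns $\max\{0,\lceil(N-D)/d\rceil\}$, which is the affine form of the Ax--Katz theorem together with its optimality.
\end{example*}

For the unweighted count on $X_w$, invert the matrix of Kazhdan--Lusztig polynomials to write
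\begin{equation}\label{E:one}
  \one_{X_w}\ =\ \chi_w+\sum_{v<w}\gamma_{v,w}\,\chi_v\,.
\end{equation}
Let $\Sigma_w:=\{v\le w\ |\ P_{v,w}\ne1\}$. This is a lower order ideal, and it indexes the cells along which $X_w$ is not rationally smooth.

\begin{corollary}\label{C:unweighted}
Assume that some $d_j\ge2$. Then $\mu(X_w)$ is the least of the numbers $\kappa(w)$ and $\ord\gamma_{v,w}+\kappa(v)$, for $v\in\Sigma_w$. In particular:
\begin{enumerate}
\item[(a)] If $X_w$ is rationally smooth, then $\mu(X_w)=\kappa(w)$.
\item[(b)] If $v$ is maximal in $\Sigma_w$, then $\mu(X_w)\le\kappa(v)+\ord(P_{v,w}(q)-1)$.
\item[(c)] The congruence $\#(X_w\cap Z_f)(\bF_q)\equiv1\pmod q$ holds for all systems $f$ if and only if $D<r(w)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $\one_{X_w}-\chi_w$ is supported on the cells of $\Sigma_w$. So only those $v$ occur in \eqref{E:one}, and $\gamma_{v,w}=1-P_{v,w}(q)$ when $v$ is maximal among them. Theorem \ref{T:exact} now gives the first assertion, (a) and (b). For (c), note that $\chi_w\equiv\one_{X_w}$ and $\#X_w(\bF_q)\equiv1$ modulo $q$. So the congruence holds for all $f$ if and only if $\mu(\chi_w)=\kappa(w)$ is at least $1$.
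\end{proof}

No weights are needed when the equations remove the singularities. The next statement is a special case of Theorem \ref{T:div}, because $\IC_w$ is the constant sheaf on the smooth locus of $X_w$.

\begin{corollary}\label{C:sing}
If $Z_f$ contains the singular locus of $X_w$, then the groups $H^j_c(X_w\cap U_f,\bQ_\ell)$ are $\kappa(w)$--divisible, and
\[
  \#(X_w\cap Z_f)(\bF_q)\ \equiv\ \#X_w(\bF_q)\pmod{q^{\kappa(w)}}\,.
\]
\end{corollary}

\subsection{Determinantal Schubert varieties}

Let $X=\Gr(a,a+b)$, with $a\le b$, in its Pl\"ucker embedding. Let $F$ be the $B$--stable $a$--plane, and set
\[
  \Delta_s\ :=\ \{E\in X\ |\ \dim(E\cap F)\ge a-s\}\,.
\]
This Schubert variety compactifies the space of $a\times b$ matrices of rank at most $s$.

\begin{corollary}\label{C:det}
Assume that some $d_j\ge2$, that $1\le s<a$, and that $D\le b+s$. If each $E\in\Delta_s$ is weighted by the Gaussian binomial coefficient $\qb{\dim(E\cap F)}{a-s}$, then the Ax--Katz exponent is $\lceil(b+s-D)/d\rceil$. Without weights it is
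\[
  \mu(\Delta_s)\ =\ \min\left\{\left\lceil\frac{b+s-D}{d}\right\rceil,\ \frac{s(s+1)}2\right\}.
\]
\end{corollary}

\begin{proof}
Write $\chi_s$ and $\kappa(s)$ for the invariants of $\Delta_s$. The Young diagram has $s$ rows of length $b$ and $a-s$ rows of length $s$. So the index is $b+s$ for $s\ge1$, while $\kappa(0)=0$.

The variety of pairs $(E',E)$ with $E'\subset E\cap F$ and $\dim E'=a-s$ resolves $\Delta_s$. Over the locus $\dim(E\cap F)=a-s+u$, which has codimension $u(a+b-2s+u)$, its fibers are Grassmannians of dimension $u(a-s)$. The resolution is therefore small, and $\chi_s(E)=\qb{\dim(E\cap F)}{a-s}$. This proves the first assertion.

M\"obius inversion in the lattice of subspaces gives
\[
  \one_{\Delta_s}\ =\ \sum_{u=0}^s(-1)^u\,q^{u(u+1)/2}\,\qb{a-s+u-1}{u}\,\chi_{s-u}\,,
\]
where we have used $\sum_{i=0}^u(-1)^iq^{i(i-1)/2}\qb ki=(-1)^uq^{u(u+1)/2}\qb{k-1}u$. The coefficient of $\chi_{s-u}$ has valuation $u(u+1)/2$. For $u<s$ we have $\kappa(s-u)+u\ge\kappa(s)$. So the minimum in Theorem \ref{T:exact} is attained at $u=0$ or at $u=s$.
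\end{proof}

\section{Proof of Theorem \ref{T:div}}\label{S:div}

Fix $w$. We use the Cayley trick to turn a system into a single linear form. Let
\[
  \pi:\mathbf P=\Proj\Sym\,(L^{d_1}\oplus\dots\oplus L^{d_c})\ \longrightarrow\ X\,.
\]
The bundle $\cO_{\mathbf P}(1)$ is very ample, and its space of sections is $\bigoplus_jR_{d_j}$. We call these sections \emph{linear forms on $\mathbf P$}. Given $m\ge0$ and linear forms $h_0,h_1,\dots,h_m$ on $\mathbf P$, set
\begin{equation}\label{E:YU}
  Y:=\{h_1=\dots=h_m=0\}\,,\qquad Y':=Y\cap\{h_0=0\}\,,\qquad U:=Y\setminus Y'\,,
\end{equation}
and
\begin{equation}\label{E:n}
  n:=|w|+c-1-m\,,\qquad \kappa_m:=c-1-m+\left\lceil\frac{r(w)-D}d\right\rceil\,.
\end{equation}
The scheme $U$ is affine, and $n$ is the expected dimension of $Y\cap\pi^{-1}X_w$. Our goal is to show that $H^*_c(U,\IC_w)$ is $\kappa_m$--divisible when $h_1,\dots,h_m$ are general and $h_0$ is arbitrary. The theorem is the case $m=0$; the other cases are needed for the induction.

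In Sections \ref{S:koszul} and \ref{S:hodge} the ground field is $\bC$.

\subsection{Linear resolutions}\label{S:koszul}

A graded module has a \emph{linear resolution} if its $i$--th Tor module with $\bC$ is concentrated in degree $i$, for all $i$. A graded algebra is \emph{Koszul} if $\bC$ has a linear resolution over it. Write $R_Z$ for the quotient of $R$ by the ideal of a Schubert union $Z$.

\begin{lemma}\label{L:koszul}
Let $Z\subset X_w$ be a Schubert union.
\begin{enumerate}
\item[(a)] The algebra $R_Z$ is Koszul.
\item[(b)] If $t\ge1$ and $H^i(Z,L^{-t})\ne0$, then $i-t\le|w|-r(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall Bezrukavnikov's argument, which is stated for irreducible $Z$ but applies to unions. In $X^s$ consider the subscheme $Z\times X^{s-1}$ and the diagonals $\{x_i=x_{i+1}\}$. By Frobenius splitting, every subscheme $V$ obtained from these by unions and scheme-theoretic intersections is reduced, and $\mathcal I_V\otimes L^{\boxtimes s}$ has no higher cohomology; see \cite[Corollary 1.7]{Be}, and compare \cite[Sections 1.5 and 2.3]{BK}. Hence the map
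\[
  V\ \longmapsto\ H^0(X^s,\mathcal I_V\otimes L^{\boxtimes s})\ \subset\ R_1^{\otimes s}
\]
takes unions to intersections and intersections to sums. Intersecting all the diagonals, and then also $Z\times X^{s-1}$, shows that $R$ is a quadratic algebra and that $R_Z$ is a quadratic $R$--module. Their relations generate a distributive lattice of subspaces of $R_1^{\otimes s}$. By the distributivity criterion \cite[Chapter 2, Section 4]{PP}, both $\bC$ and $R_Z$ have linear resolutions over $R$.

Next let $A$ be a graded quotient of $R$, let $M$ be a graded $A$--module, and suppose that both have linear resolutions over $R$. Then $M$ has a linear resolution over $A$. To see this, use the spectral sequence
\[
  E^2_{i,j}=\Tor^A_i(M,\bC)\otimes\Tor^R_j(A,\bC)\ \Longrightarrow\ \Tor^R_{i+j}(M,\bC)\,.
\]
By induction on $i$, the differentials leaving $E^2_{i,0}$ have targets of degree $i-1$. So a nonzero class of degree greater than $i$ in $E^2_{i,0}$ would survive, which is impossible.

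Taking $A=R_Z$ and $M=\bC$ proves (a). Taking $A=R_{X_w}$ and $M=R_Z$ gives a resolution of $\cO_Z$ whose $k$--th term is a sum of copies of $L^{-k}|_{X_w}$. If $H^i(Z,L^{-t})\ne0$, then $H^{i+k}(X_w,L^{-t-k})\ne0$ for some $k\ge0$. This forces $i+k=|w|$, and $t+k\ge r(w)$ by Lemma \ref{L:index}(a). Subtracting gives (b).
\end{proof}

\subsection{The Hodge filtration}\label{S:hodge}

Let $T$ be a smooth projective variety. A \emph{model} on $T$ is a sheaf $(\cB,\partial)$ of differential graded $\cO_T$--algebras whose underlying algebra is the free graded-commutative algebra on $\bigoplus_{i\ge1}\cV_i[i]$, for some vector bundles $\cV_i$. Its \emph{support} is the closed subscheme defined by the ideal $\partial\cV_1$.

Let $\Omega^\bullet_\cB$ be the de Rham algebra of $\cB$ over $\bC$. Locally it is freely generated over $\Omega^\bullet_T$ by the members $y$ of bases of the $\cV_i$, and by their differentials $\mathrm dy$, which have the opposite parity. The differential $\partial$ extends by $\partial(\mathrm dy)=-\mathrm d(\partial y)$. The $a$--forms make up a complex of vector bundles $(\Omega^a_\cB,\partial)$ in nonpositive degrees, where $y\in\cV_i$ and $\mathrm dy$ both have degree $-i$. This complex is a differential graded $\cB$--module, so it is acyclic off the support of $\cB$. Each of its hypercohomology groups depends on only finitely many of its terms.

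The next lemma is a form of the comparison in \cite[Section 5]{Bh}.

\begin{lemma}\label{L:dR}
Let $\cB\subset\cB'$ be models on $T$ with supports $V\supset V'$, and let $j,\kappa\in\bZ$. Suppose that
\[
  H^{j-1-a}(T,\Omega^a_{\cB'}/\Omega^a_\cB)=0\quad\hbox{for all } a<\kappa\,.
\]
Then $\operatorname{gr}_F^aH^j_c(V\setminus V',\bC)=0$ for all $a<\kappa$, where $F$ is Deligne's Hodge filtration.
\end{lemma}

\begin{proof}
We may assume $\kappa\ge1$. Work in the analytic topology. Let $\DR(\cB)$ be the total complex of $\Omega^0_\cB\to\dots\to\Omega^{\kappa-1}_\cB$. It is acyclic off $V$, so its sheaf-theoretic restriction to $V$ has the same hypercohomology. The constants give a map $\bC_V\to\DR(\cB)|_V$. The same holds for $\cB'$, compatibly, and we obtain
\begin{equation}\label{E:dR}
  H^j_c(V\setminus V',\bC)=H^j(V,V';\bC)\ \longrightarrow\ H^{j-1}\big(T,\DR(\cB')/\DR(\cB)\big)\,.
\end{equation}
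The target vanishes, by the hypothesis and GAGA.

Choose compatible proper hypercoverings $V_\bullet\to V$ and $V'_\bullet\to V'$ by smooth projective varieties. Pull back forms from $T$, and send every $y$ and $\mathrm dy$ to zero. This defines maps of complexes from the inverse images of $\DR(\cB)$ and $\DR(\cB')$ to $\Omega^{<\kappa}_{V_\bullet}$ and $\Omega^{<\kappa}_{V'_\bullet}$, because the functions defining a support pull back to zero on its hypercovering. So the natural map
\[
  H^j(V,V';\bC)\ \longrightarrow\ H^j(V_\bullet,V'_\bullet;\Omega^{<\kappa})
\]
factors through \eqref{E:dR} and is zero. Its kernel is $F^\kappa$, by the construction of the Hodge filtration \cite[Section 8]{Hodge}.
\end{proof}

\begin{proposition}\label{P:hodge}
Let $Z\subset X_w$ be a Schubert union, and let $h_0,\dots,h_m$ be arbitrary linear forms on $\mathbf P$. If $\operatorname{gr}^a_FH^j_c(U\cap\pi^{-1}Z,\bC)\ne0$, then
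\begin{equation}\label{E:hodge}
  a\ \ge\ c-1-m+\frac{j-n+r(w)-D}{d}\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=|w|-r(w)$. Let $S$ be the symmetric algebra on the degree one part of $R_Z$, so that $\bP=\Proj S$ is the linear span of $Z$.
\smallskip

\noindent{\bf(I)} \emph{A model of $Z$.} Consider the minimal model of $R_Z$ over $S$. It is a differential graded algebra resolution, obtained by adjoining to $S$ finitely many free variables in each homological degree $i\ge1$. A variable of homological degree $i$ gives a nonzero class of the same internal degree in $\Tor_{i+1}^{R_Z}(\bC,\bC)$; see \cite[7.2.6]{Av} and \cite[Section 3]{ACI}. By Lemma \ref{L:koszul}(a), its internal degree is $i+1$. Passing to sheaves, we get a model $\cA$ on $\bP$ that is quasi-isomorphic to $\cO_Z$, and in which $\cV_i$ is a sum of copies of $\cO(-i-1)$. We claim that, for $s\ge1$,
\begin{equation}\label{E:base}
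  H^\iota(\bP,\Omega^b_\cA(-s))\ne0\quad\hbox{implies}\quad \iota\le\delta+s+b\,.
\end{equation}

Filter $\Omega^b_\cA$ by the sum $i$ of the homological degrees of the factors $\mathrm dy$. Applying $\partial$ to such a factor lowers $i$. A product of $b-e$ such factors has internal degree $i+b-e$. So the graded pieces are sums of complexes
\[
  \cA\otimes\Omega^e_\bP\otimes\cO(e-b-i)[i]\,,\qquad 0\le e\le b\,,\quad i\ge0\,.
\]
Replace $\cA$ by $\cO_Z$, and replace $\Omega^e_\bP$ by its Koszul resolution to the right, whose term in degree $k$ is a sum of copies of $\cO(k-e)$, for $0\le k\le e$. If the group in \eqref{E:base} is nonzero, then so is some
\[
  H^{\iota+i-k}\big(Z,L^{-(s+b+i-k)}\big)\,.
\]
Here $s+b+i-k\ge s\ge1$, so \eqref{E:base} follows from Lemma \ref{L:koszul}(b).
\smallskip

\noindent{\bf(II)} \emph{Models of the linear sections.} Let $E=\bigoplus_j\cO_\bP(d_j)$, and let $\pi:T=\Proj\Sym E\to\bP$. The restrictions of $T$ and $\mathbf P$ to $Z$ agree, and each $h_i|_{\pi^{-1}Z}$ extends to a section of $\cO_T(1)$. Let $\cB$ be the tensor product of $\pi^*\cA$ with the Koszul algebra of $h_1,\dots,h_m$. Define $\cB'$ in the same way from $h_0,\dots,h_m$. These are models on $T$, and the difference of their supports is $U\cap\pi^{-1}Z$. By Lemma \ref{L:dR}, it suffices to prove \eqref{E:hodge} under the assumption
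\begin{equation}\label{E:assume}
  H^{j-1-a}(T,\Omega^a_{\cB'}/\Omega^a_\cB)\ \ne\ 0\,.
\end{equation}

Let $\varepsilon_0,\dots,\varepsilon_m$ be local Koszul generators. Each spans a copy of $\cO_T(-1)[1]$. Filter the complex in \eqref{E:assume} by the number $u$ of factors $\mathrm d\varepsilon_i$, then by the number $\nu$ of factors $\varepsilon_i$, and then by the degree $e$ of a form along the fibers of $\pi$. The graded pieces are sums of complexes
\begin{equation}\label{E:piece}
  \pi^*\Omega^b_\cA\otimes\Omega^e_{T/\bP}\otimes\cO_T(-t)[t]\,,\qquad a=b+e+u\,,\quad t=u+\nu\,.
\end{equation}
We have $0\le e\le c-1$. Also $\nu\le m+1$, since the $\varepsilon_i$ anticommute; and $t\ge1$, since a monomial outside $\Omega^a_\cB$ contains $\varepsilon_0$ or $\mathrm d\varepsilon_0$.

Put $k=t+e-c$. By Bott's formula and relative duality, the only possibly nonzero direct image of $\Omega^e_{T/\bP}(-t)$ is in degree $c-1$, and it is dual to $\pi_*\Omega^{c-1-e}_{T/\bP}(t)$. The latter is zero if $k<0$. Otherwise it is a direct summand of $\bigwedge^{c-e}E\otimes\Sym^kE$, namely a hook Schur functor of $E$. It is thus a sum of line bundles $\cO(s)$ with
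\[
  1\ \le\ s\ \le\ D-e+kd\,.
\]
So \eqref{E:assume} implies $H^{j-a+t-c}(\bP,\Omega^b_\cA(-s))\ne0$, for some piece \eqref{E:piece} with $k\ge0$ and some such $s$. By \eqref{E:base},
\[
  j-a+t-c\ \le\ \delta+D-e+kd+b\,.
\]
Now use $a-t-e=b-\nu$ and $b+k=a-c+\nu$, together with $d\ge2$ and $\nu\le m+1$:
\begin{align*}
  j-c-\delta-D\ &\le\ 2b+kd-\nu\ \le\ d(a-c+\nu)-\nu\\
  &\le\ d(a-c+m+1)-(m+1)\,.
\end{align*}
Since $m+1-c-\delta=r(w)-n$, this is \eqref{E:hodge}.
\end{proof}

\subsection{Transverse sections}

\begin{definition*}
A sequence $(h_1,\dots,h_m)$ of linear forms on $\mathbf P$ over a field is \emph{transverse} if, for every $v\in W^P$, its zero scheme in $\pi^{-1}C_v$ is empty or smooth of pure codimension $m$.
\end{definition*}

The empty sequence is transverse. By Bertini's theorem, a transverse sequence remains so when a general linear form is appended. As $\Lie B$ maps onto the tangent spaces of the cells, transversality is equivalent to the following: at every geometric point $y\in Y$, the differentials of the $h_i$ are independent, and the map
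\[
  \Lie B\oplus T_yY\ \longrightarrow\ T_{\pi(y)}X
\]
is onto. This is an open condition on $y$, and $Y$ is proper. So transversality is an open condition in families.

For a transverse sequence, $Y$ is smooth and the map $B\times Y\to X$ given by $(b,y)\mapsto b\,\pi(y)$ is smooth. Since $\tau_v$ and $\IC_w$ are equivariant, there are two consequences.
\begin{itemize}
\item[$\circ$] Each $Y\times_XS_v$ is smooth and projective. Indeed, its product with $B$ is isomorphic to $(B\times Y)\times_XS_v$, which is smooth over $S_v$. The same holds in families.
\item[$\circ$] The pullback of $\IC_w$ to $Y$ is the intersection complex of $Y\cap\pi^{-1}X_w$, which is empty or of pure dimension $n$. So $\IC_w[n]$ is perverse on $Y$, and $H^*(Y,\IC_w)$ satisfies the hard Lefschetz theorem \cite[5.4.10 and 6.2.10]{BBD}.
\end{itemize}
Since $U$ is affine, Artin's vanishing theorem \cite[4.1]{BBD} then gives, for every $h_0$,
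\begin{equation}\label{E:artin}
  H^j_c(U,\IC_w)=0\quad\hbox{for } j<n\,.
\end{equation}

We will use the following results of $p$--adic Hodge theory. Let $K$ be the fraction field of the ring of Witt vectors of $\bF_q$, and fix an embedding $\overline K\hookrightarrow\bC$. Normalize Hodge--Tate weights so that $\bQ_p(-1)$ has weight $1$. The \emph{Frobenius polynomial} of a crystalline representation $M$ of $\operatorname{Gal}(\overline K/K)$ is the characteristic polynomial of the $K$--linear $q$--Frobenius on $D_{\mathrm{cris}}(M)$. Subquotients of crystalline representations are crystalline, and the Frobenius polynomial is multiplicative in exact sequences \cite{Fo}.
\begin{enumerate}
\item[(H1)] Let $V'\subset V$ be projective $K$--schemes. The composition factors of $H^j_c(V\setminus V',\bQ_p)$ are Hodge--Tate. Their weights are the integers $a$ for which $\operatorname{gr}^a_FH^j_c((V\setminus V')(\bC),\bC)\ne0$.
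\item[(H2)] Let $V$ be smooth and projective over the Witt vectors, and let $\ell\ne p$. Then $H^j(V_K,\bQ_p)$ is crystalline \cite{Fal2}. Its Frobenius polynomial has integer coefficients, and equals the characteristic polynomial of Frobenius on $H^j(V_{\bF_q},\bQ_\ell)$ \cite{KM}.
\item[(H3)] If all Hodge--Tate weights of a crystalline representation are at least $\kappa$, then $\ord\alpha\ge\kappa$ for every root $\alpha$ of its Frobenius polynomial.
\end{enumerate}
For smooth $V$ and empty $V'$, (H1) is Faltings' theorem \cite{Fal1}. The general case follows by applying that functorial comparison to the weight spectral sequence of a smooth projective hypercovering of the pair, which degenerates at $E_2$. Statement (H3) is the weak admissibility of $D_{\mathrm{cris}}$ \cite{Fo}, applied to the part of smallest slope.

\begin{lemma}\label{L:transverse}
Work over $\bF_q$. If $(h_1,\dots,h_m)$ and $(h_0,h_1,\dots,h_m)$ are both transverse, then $H^j_c(U,\IC_w)$ is $\kappa_m$--divisible for all $j$.
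\end{lemma}

\begin{proof}
By \eqref{E:artin} we may assume $j\ge n$. Lift the $h_i$ to the Witt vectors. Both sequences remain transverse over $K$, by openness. We use $\bQ_p$--coefficients on the generic fiber and $\bQ_\ell$--coefficients on the special fiber. Let $M$ be the semisimplification of $H^j_c(U_K,\IC_w)$.
\smallskip

\noindent{\bf(I)} \emph{The Hodge--Tate weights of $M$ are at least $\kappa_m$.} By Lemma \ref{L:filt}, each composition factor of $M$ occurs in
\[
  H^{j-2i}_c(U_K\cap\pi^{-1}Z,\bQ_p)(-i)
\]
for some $i\ge0$ and some Schubert union $Z\subset X_w$. By (H1) and Proposition \ref{P:hodge}, its weights are at least
\[
  i+c-1-m+\frac{j-2i-n+r(w)-D}d\ \ge\ c-1-m+\frac{r(w)-D}d\,.
\]
The inequality uses $j\ge n$ and $d\ge2$. The weights are integers, so they are at least $\kappa_m$.
\smallskip

\noindent{\bf(II)} \emph{Comparison of the two fibers.} Say that a cohomology group \emph{matches} if its semisimplification on the generic fiber is crystalline, with a Frobenius polynomial that has integer coefficients and equals the characteristic polynomial of Frobenius on the special fiber.

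The schemes $Y\times_XS_v$ and $Y'\times_XS_v$ are smooth and projective over the Witt vectors, so their cohomology groups match by (H2). The identity \eqref{E:class} holds on both fibers, with the same multiplicities. By induction on $v$, the groups $H^i(Y,\IC_v)$ and $H^i(Y',\IC_v)$ match for all $i$ and $v$.

On either fiber consider the restriction map $H^i(Y,\IC_w)\to H^i(Y',\IC_w)$. By \eqref{E:artin} it is injective for $i\le n-1$ and bijective for $i\le n-2$. For $i\ge n$ it is surjective: by hard Lefschetz on $Y'$, the target is the image of $H^{2n-2-i}(Y',\IC_w)$ under a power of the hyperplane class, and $2n-2-i\le n-2$. So, on both fibers, the cokernel has class $[H^i(Y',\IC_w)]-[H^i(Y,\IC_w)]$ for $i\le n-1$, the kernel has the opposite class for $i\ge n$, and the remaining kernels and cokernels vanish. The long exact sequence of the pair now shows that $H^j_c(U,\IC_w)$ matches.
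\smallskip

By (I), (II) and (H3), the Frobenius eigenvalues on the special fiber are the roots of a monic integer polynomial, all of whose $p$--adic roots have valuation at least $\kappa_m$. This is $\kappa_m$--divisibility.
\end{proof}

\subsection{Specialization}

It remains to remove the condition on $h_0$. We use Deligne's integrality theorem \cite[5.2.2]{Int}: if the Frobenius eigenvalues of a constructible $\bQ_\ell$--sheaf at all closed points of a variety over $\bF_q$ are algebraic integers, then so are the eigenvalues on its compactly supported cohomology. After a Tate twist, the same holds for $\kappa$--divisibility.

\begin{lemma}\label{L:special}
Work over $\bF_q$. If $(h_1,\dots,h_m)$ is transverse and $h_0$ is arbitrary, then $H^j_c(U,\IC_w)$ is $\kappa_m$--divisible for all $j$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, for all finite fields at once, and we enlarge the field when convenient. If $n<0$, then $Y$ misses $\pi^{-1}X_w$ and the groups vanish. In general they vanish for $j<n$, by \eqref{E:artin}. Two cases remain.
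\smallskip

\noindent{\bf(I)} Assume $j>n$. Let $\bP'$ be the projective space in which $\cO_{\mathbf P}(1)$ embeds $\mathbf P$, and let $\cF$ be the extension by zero of $\IC_w|_U$ to $\bP'$. Then $\cF[n]$ is perverse, since $U\to\bP'$ is an affine immersion. For any hyperplane $\iota:\Pi\to\bP'$, Artin's theorem gives $H^j(\bP'\setminus\Pi,\cF)=0$. So $H^j(\Pi,\iota^!\cF)$ maps onto $H^j(\bP',\cF)=H^j_c(U,\IC_w)$.

For general $\Pi$, the Gysin map $\iota^*\cF(-1)[-2]\to\iota^!\cF$ is an isomorphism. Indeed, this holds for the universal hyperplane, which is smooth over $\bP'$, and it passes to a general hyperplane by generic base change \cite[Th\'eor\`eme 1.9]{Fin}; compare \cite[Appendix]{KatzAff}. Choose $\Pi=\{h_{m+1}=0\}$ with this property and with $(h_1,\dots,h_{m+1})$ transverse. We obtain a surjection
\[
  H^{j-2}_c(U\cap\Pi,\IC_w)(-1)\ \longrightarrow\ H^j_c(U,\IC_w)\,.
\]
By induction the source is $(\kappa_{m+1}+1)$--divisible, and $\kappa_{m+1}+1=\kappa_m$.
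\smallskip

\noindent{\bf(II)} Assume $j=n$. Choose $h$ so that $(h,h_1,\dots,h_m)$ is transverse. For $t\in\bA^1$ put $h^{(t)}=(1-t)h_0+th$, and set
\[
  \cU\ :=\ \{(y,t)\in Y\times\bA^1\ |\ h^{(t)}(y)\ne0\}\,.
\]
This scheme is affine, and $\IC_w[n+1]$ is perverse on it. So $H^n_c(\cU,\IC_w)=0$.

Let $C\subset\bA^1$ be the open set of $t\ne0$ for which $(h^{(t)},h_1,\dots,h_m)$ is transverse. It contains $1$. Let $\xi:\cU_C\to C$ be the part of $\cU$ over $C$. The complement $\cU\setminus\cU_C$ is a finite disjoint union of fibers, one of which is $U$. The long exact sequence therefore gives an injection
\[
  H^n_c(U,\IC_w)\ \hookrightarrow\ H^{n+1}_c(\cU_C,\IC_w)\,.
\]
By Lemma \ref{L:transverse}, applied over the residue fields, the stalks of the sheaves $R^i\xi_!\IC_w$ at the closed points of $C$ are $\kappa_m$--divisible. By Deligne's theorem and the Leray spectral sequence, so is $H^{n+1}_c(\cU_C,\IC_w)$.
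\end{proof}

\begin{proof}[Proof of Theorem \ref{T:div}]
Take $m=0$, and let $h_0$ be the linear form on $\mathbf P$ given by $f$. Then $U\to U_f$ is a bundle of affine spaces of dimension $c-1$, so
\[
  H^{j+2c-2}_c(U,\IC_w)\ \simeq\ H^j_c(U_f,\IC_w)(1-c)\,.
\]
By Lemma \ref{L:special} and \eqref{E:n}, the group $H^j_c(U_f,\IC_w)$ is $\lceil(r(w)-D)/d\rceil$--divisible. It is also $0$--divisible, by Deligne's theorem.
\end{proof}

\section{Proof of Theorem \ref{T:exact}}\label{S:exact}

In this section the ground field is $\bF_q$. We assume that some $d_j\ge2$, and order the degrees so that $d_1=d$.

\subsection{Lemmas}

Given $z=(z_1,\dots,z_t)$ with $z_i\in R_1$, set
\[
  A_z\ :=\ \{x\in X(\bF_q)\ |\ z_1(x)\cdots z_t(x)\ne0\}\,.
\]
The first lemma bounds $\mu(\varphi)$ from above in terms of a sum over $A_z$.

\begin{lemma}\label{L:average}
Let $k\ge0$ and $t=D+kd$. For every $\varphi:X(\bF_q)\to\bZ$ and every $z\in R_1^{\,t}$,
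\[
  k+\ord\sum_{x\in A_z}\varphi(x)\ \ge\ \mu(\varphi)\,.
\]
\end{lemma}

\begin{proof}
Group the factors to write $z_1\cdots z_t=g_0\cdots g_k\,g'_2\cdots g'_c$, with $g_i\in R_d$ and $g'_j\in R_{d_j}$. Write $[\,\cdot\,]$ for the indicator of a condition. For $a\in\bF_q^{k+1}$ put $\omega(a)=\prod_{i=0}^k(q\,[a_i=0]-1)$, and note that $\sum_a\omega(a)=0$. If $\psi$ is a nontrivial additive character of $\bF_q$, then
\[
  \sum_a\omega(a)\,\psi(a\cdot y)\ =\ q^{k+1}\,[y_0\cdots y_k\ne0]\qquad\hbox{for } y\in\bF_q^{k+1}\,.
\]
Replace $y$ by $sy$ and sum over $s\in\bF_q^\times$. Since $\sum_s\psi(s\,a\cdot y)=q\,[a\cdot y=0]-1$, we get
\[
  \sum_a\omega(a)\,[a\cdot y=0]\ =\ (q-1)\,q^k\,[y_0\cdots y_k\ne0]\,.
\]
Hence, as functions on $X(\bF_q)$,
\[
  (q-1)\,q^k\,\one_{A_z}\ =\ \sum_a\omega(a)\,\Big[\sum_ia_ig_i=0\Big]\ \prod_{j=2}^c\big(1-[g'_j=0]\big)\,.
\]
Expand the product, and regard $1$ as the indicator of the zero locus of the zero form. The right side becomes an integer combination of functions $\one_{Z_f}$, with coefficients that sum to zero. It is therefore also an integer combination of functions $\one_{U_f}$. Multiply by $\varphi$ and sum over $X(\bF_q)$.
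\end{proof}

The second lemma will produce a suitable $z$.

\begin{lemma}\label{L:span}
For $g\in R_t$, the form $g^{q-1}$ lies in the $\bF_q$--span of the forms $(z_1\cdots z_t)^{q-1}$ with $z\in R_1^{\,t}$.
\end{lemma}

\begin{proof}
Write $q=p^e$, and let $y_1,\dots,y_M$ be a basis of $R_1$. Expand $(\sum a_iy_i)^{q-1}$ by the multinomial theorem. The monomials $a^\nu$ with $|\nu|=q-1$ are linearly independent functions of $a\in\bF_q^M$. So $y^\nu$ lies in the span of the $(q-1)$--st powers of elements of $R_1$ whenever its multinomial coefficient is prime to $p$. By Lucas' theorem this holds if $\nu=\sum_{i<e}p^i\nu_i$ with every $|\nu_i|=p-1$.

Multiplying $t$ such monomials, we see that the span in the lemma contains $\prod_{i<e}m_i^{\,p^i}$, for any monomials $m_i$ of degree $t(p-1)$ in $y_1,\dots,y_M$. As $R$ is generated by $R_1$, the form $g^{p-1}$ is a linear combination of such monomials. Finally, $g^{q-1}=\prod_{i<e}(g^{p-1})^{p^i}$.
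\end{proof}

\subsection{Completion of the proof}

We may assume $\varphi\ne0$. Let $\mu_0$ be the minimum in the statement of Theorem \ref{T:exact}. Theorem \ref{T:div} gives $\mu(\varphi)\ge\mu_0$.

For the opposite inequality, let $k$ be the largest value of $\kappa(v)$ among the $v$ that attain the minimum. Let $J$ be the set of $v$ that attain the minimum and have $\kappa(v)=k$. For $v\in J$ write $\gamma_v=q^{\mu_0-k}\gamma'_v$, so that $\gamma'_v$ is an integer prime to $p$. Put $t=D+kd$, and for $z\in R_1^{\,t}$ put
\[
  \sigma_v(z)\ :=\ \sum_{x\in A_z}\chi_v(x)\,.
\]

\noindent{\bf(I)} \emph{If $v\notin J$, then $\ord(q^k\gamma_v\,\sigma_v(z))>\mu_0$ for every $z$.} By Lemma \ref{L:average} and Theorem \ref{T:div}, we have $k+\ord\sigma_v(z)\ge\kappa(v)$. This settles the case that $v$ does not attain the minimum. If it does, then $\kappa(v)<k$, and already $k+\ord\gamma_v>\mu_0$.
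\smallskip

\noindent{\bf(II)} \emph{There is a $z$ for which $\sum_{v\in J}\gamma'_v\,\sigma_v(z)$ is prime to $p$.} A form of degree $t(q-1)$ has a well defined value in $\bF_q$ at each point of $X(\bF_q)$. So there is a linear functional
\[
  \Phi:R_{t(q-1)}\to\bF_q\,,\qquad \Phi(h)\ =\ \sum_{v\in J}\gamma'_v\sum_{x\in X_v(\bF_q)}h(x)\,.
\]
Let $w$ be maximal in $J$ for the Bruhat order. Since $\kappa(w)=k$, we have $t\ge r(w)$. Take $g\in R_t$ as in Lemma \ref{L:index}(b). It vanishes on $X_v$ for every $v\in J$ other than $w$. Hence
\[
  \Phi(g^{q-1})\ =\ (-1)^{|w|}\,\gamma'_w\ \ne\ 0\,.
\]
By Lemma \ref{L:span}, there is a $z$ with $\Phi((z_1\cdots z_t)^{q-1})\ne0$. Because $\chi_v\equiv\one_{X_v}$ modulo $q$, this value is the reduction modulo $p$ of $\sum_{v\in J}\gamma'_v\,\sigma_v(z)$.
\smallskip

For this $z$, statements (I) and (II) show that
\[
  q^k\sum_{x\in A_z}\varphi(x)\ =\ \sum_vq^k\gamma_v\,\sigma_v(z)
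\]
has valuation exactly $\mu_0$. Lemma \ref{L:average} gives $\mu(\varphi)\le\mu_0$. \qed

\end{document}
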